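# Quantum Percolation with and without Time Reversal Symmetry Studied on Lattices of Chaotic Grains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum bond percolation is studied on lattices whose sites are chaotic grains. We prove the inequalities $p_q(B=0)>p_q(B\ne0)>p_c$, which were found numerically for the cubic lattice with one orbital per site. On the Bethe lattice, $p_q=(\pi/2)p_c$ for real grains and $p_q=(4/\pi)p_c$ for complex grains. Any Peierls phases that break time reversal symmetry lower the first value strictly. The ordering of the thresholds also holds on lattices with loops, namely on all transitive graphs of sufficiently small spectral radius. Explicit lower bounds on $p_q$ are obtained for every lattice, including the cubic one.

&nbsp;

A classical random network conducts once it contains an infinite cluster, that is, above the percolation threshold $p_c$. For electron waves this is not enough, because interference may localize every state on the cluster. One is thus led to a second threshold $p_q$. Part of the interference comes from pairs of time-reversed paths, so a magnetic field is expected to move $p_q$ [1].

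Kaneko and Ohtsuki [2] examined this question on the cubic lattice by finite-size scaling of level spacings. They obtained $p_q\approx0.324$ with time reversal symmetry (TRS) and $p_q\approx0.309$ with random Peierls phases, against $p_c\approx0.249$. Their critical exponents were compatible with those of the Anderson transition.

Much less has been proved. For the adjacency operator of a diluted regular tree, absolutely continuous spectrum is present for $p$ near 1 [3] and absent just above $p_c$ [4]. The threshold is not located in these works. Absolutely continuous spectrum at weak site disorder in three dimensions has also been announced [5]. We know of no rigorous comparison of the thresholds with and without TRS.

On the physical side, the Anderson transition on trees has long been analyzed through the stability of the localized phase [6], also for scattering networks and granular metals [7]. A metric Bethe lattice with circular-ensemble vertices was recently proposed as an exactly solvable model [8]. We claim no priority for the critical condition of the undiluted tree in the two pure symmetry classes.

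Here we replace each site by a chaotic grain and prove that breaking TRS lowers the threshold. Besides determining the spectral type on the diluted tree, we treat arbitrarily weak flux, and we treat lattices with loops, on which no exact recursion exists. Our localization proof is a fractional moment expansion [9,10]. Our delocalization proof adapts the resonance mechanism and the use of quantiles from Aizenman and Warzel [11].

To define the model, take an infinite connected graph of bounded degree. Each vertex $x$ carries a grain with $n$ orbitals. Each end of each bond is attached to an orbital of its own, called a port, and unused orbitals are allowed. The Hamiltonian is
$$H=\sum_x h_x+T,\qquad T=\sum_{e=\{a,a'\}}\bigl(t_e|a\rangle\langle a'|+{\rm h.c.}\bigr).\tag{1}$$
Independently for each bond, $t_e=e^{i\phi_e}$ with probability $p$ (an open bond) and $t_e=0$ otherwise. The $n\times n$ matrices $h_x$ are independent, and
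$$S_x=(h_x+i)(h_x-i)^{-1}$$
belongs to the circular orthogonal ensemble (COE) or the circular unitary ensemble (CUE). Thus $h_x$ is a real symmetric or complex Hermitian matrix from the Lorentzian ensemble, a standard model of a chaotic cavity [12]. Its law has a density.

We consider three cases.

- **(O)** The grains are real and all $\phi_e=0$. This is the TRS model.
- **(U)** The grains are complex and all $\phi_e=0$. TRS is fully broken inside the grains.
- **(F)** The grains are real and the graph is a Bethe lattice. Each grain carries a *handle*, an extra bond joining two of its orbitals, which is diluted like the other bonds. The phases are i.i.d., with $\mathbb P(\phi_e\notin\pi\mathbb Z)>0$.

The handle provides a loop for the flux to thread. Switching off the phases in (F) gives (O) with handles, and Theorem 2 includes that model in case (O).

Let $p_q$ be the infimum of the $p$ for which $H$ has continuous spectrum with positive probability. With AGM denoting the arithmetic-geometric mean, put
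$$M(E)={\rm AGM}\bigl(1,\sqrt{1+E^4/4}\bigr)\ge1 .$$
The connective constant is $\mu=\lim c_k^{1/k}$, where $c_k$ is the largest number of $k$-step self-avoiding paths from a vertex.

**Theorem 1 (any lattice).** *Let $\bar\lambda=1/\sqrt2$ in case (O) and $\bar\lambda=\pi/4$ in case (U). Almost surely the spectrum is pure point in $\{E:p\mu\bar\lambda<M(E)\}$. In particular,*
$$p_q^{\rm O}\ge\frac{\sqrt2}{\mu},\qquad p_q^{\rm U}\ge\frac4{\pi\mu}.$$

**Theorem 2 (Bethe lattice).** *Let the degree be $K+1\ge3$, so that $p_c=1/K$. Put $\lambda=2/\pi$ in case (O) and $\lambda=\pi/4$ in case (U). In case (F) put $\lambda=(1-p)\frac2\pi+p\lambda'(E)$, where $\lambda'(E)\in(2/\pi,1)$ is the continuous function defined after Lemma 2. Almost surely:*

- *the spectrum is pure point in $\{E:pK\lambda<M(E)\}$;*
- *on every infinite cluster the spectrum is purely absolutely continuous in $\{E:pK\lambda>M(E)\}$, and fills this set.*

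*Consequently*
$$p_q^{\rm O}=\frac\pi2\,p_c,\qquad p_q^{\rm U}=\frac4\pi\,p_c,\qquad p_c<p_q^{\rm F}<p_q^{\rm O}.$$

**Theorem 3 (lattices with loops).** *For every $\delta_0>0$ there is $\varepsilon>0$ with the following property. If a vertex-transitive simple graph has degree $K+1$ and its adjacency operator satisfies $\|A\|\le\varepsilon K$, then*
$$Kp_c\le1+\delta_0,\qquad\frac4\pi\le Kp_q^{\rm U}\le\frac4\pi+\delta_0,\qquad Kp_q^{\rm O}\ge\sqrt2 .$$
*For small $\delta_0$ this gives $p_c<p_q^{\rm U}<p_q^{\rm O}$.*

Theorem 3 applies to the regular hyperbolic tessellations of large degree, since $\|A\|=O(\sqrt K)$ for planar graphs [13]. It also applies to the product of $\mathbb Z^3$ with a regular tree of large degree $k+1$, for which $\|A\|=2\sqrt k+6$.

The results are collected in Table I. For the cubic lattice we have used $\mu\le4.7387$ [14].

**Table I.** Thresholds. The first row and the cubic value of $p_c$ are numerical estimates quoted from [2]. The other entries follow from Theorems 1–3.

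| system | $p_c$ | $p_q$ without TRS | $p_q$ with TRS |
|---|---|---|---|
| cubic, one orbital per site | $0.249$ | $0.309$ | $0.324$ |
| cubic, grains | $0.249$ | $\ge0.268$ | $\ge0.298$ |
| Bethe, grains | $1/K$ | $4/(\pi K)$ | $\pi/(2K)$ |
| small spectral radius, grains | $\le(1+o(1))/K$ | $(4/\pi+o(1))/K$ | $\ge\sqrt2/K$ |

We begin the proofs by rewriting (1) as a scattering network. For $z=E+i\eta$ with $\eta>0$, put
$$D=(z-T+i)^{-1},\qquad W=1-2iD,\qquad S=\bigoplus_xS_x,\qquad\mathcal G=S(1-WS)^{-1}.$$
Since $h+i=2i(1-S^{-1})^{-1}$ and $z-T+i=2i(1-W)^{-1}$, the Green function $G=(H-z)^{-1}$ is
$$G=2iD\,\mathcal G\,D-D.\tag{2}$$
The operators $D$ and $W$ are block diagonal. On an open bond,
$$W=\begin{pmatrix}r&we^{i\phi}\\we^{-i\phi}&r\end{pmatrix},\qquad r=\frac{z^2}{(z+i)^2-1},\qquad w=\frac{-2i}{(z+i)^2-1}.$$
On every other orbital $W$ equals $r_0=(z-i)/(z+i)$. We have $\|W\|<1$ for $\eta>0$. At $\eta=0$, $W$ is unitary and $|w|^2=(1+E^4/4)^{-1}$.

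Consider next a single grain with matrix $S$. A wave enters at the orbital $u$. The surroundings return the waves leaving the other orbitals through a contraction $R$ on $u^\perp$, which we extend by $Ru=0$. Define the reflection amplitude $\rho$ and the outgoing vector $b\perp u$ by
$$S(1-RS)^{-1}u=\rho u+b.\tag{3}$$
Unitarity of $S$ gives
$$1-|\rho|^2=\|b\|^2-\|Rb\|^2.\tag{4}$$
If $R$ is replaced by $R+r\,uu^*$, the vector (3) is divided by $1-r\rho$.

Both ensembles are invariant under $S\to V^{\mathsf T}SV$ for unitary $V$. Taking for $V$ a phase on $u$ shows that
$$(\rho,b)\ \text{ and }\ (e^{2i\theta}\rho,\ e^{i\theta}b)\ \text{ have the same law.}\tag{5}$$
Below, $v$ is an orbital different from $u$, and $\Pi$ is the projection on $u^\perp$.

**Lemma 1.** *(a) For each contraction $R$ on $u^\perp$, the matrix $1-RS$ is almost surely invertible and $\mathbb E|b_v|^2\le1$. The mean $\mathbb E|b_v|$ is continuous in $R$.*

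*(b) For $0<s<1$, the entries of $S(1-RS)^{-1}$ have $s$-th moments bounded uniformly over all strict contractions $R$ of the whole grain.*

*Proof.* (a) Put $c=\Pi Su$ and $N=\Pi SR$, so that $b=(1-N)^{-1}c$. Replace $S$ by $e^{i\theta}S$, which has the same law. Then $\det(1-e^{i\theta}N)$ is a nonzero polynomial in $e^{i\theta}$, and this proves invertibility.

If $\|R\|<1$, the $\theta$-average of $bb^*$ is $\sum_kN^kcc^*N^{*k}$. This is at most 1 because $cc^*\le1-NN^*$. Fatou's lemma covers $\|R\|=1$. Continuity follows from almost sure continuity and the $L^2$ bound.

(b) The function $\zeta\mapsto(1-\zeta RS)^{-1}$ has positive real part in the unit disc and equals 1 at the origin. By polarization and Kolmogorov's theorem on conjugate functions, its matrix elements between unit vectors have bounded $L^s$ norms on the circle. Now average over $S\to e^{i\theta}S$. ∎

For a transmission probability $\mathcal T\in(0,1]$ define
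$$f_s(\mathcal T)=\int_0^{2\pi}\left(\frac{\mathcal T}{|1-\sqrt{1-\mathcal T}\,e^{i\theta}|^2}\right)^{s/2}\frac{d\theta}{2\pi}.$$
The bracket is a Poisson kernel. Hence $f_s\le1$ for $0\le s\le2$, and a Möbius change of variable gives $f_s=f_{2-s}$. Gauss's integral for the AGM gives $f_1(\mathcal T)=1/{\rm AGM}(1,\mathcal T^{-1/2})$. This is strictly increasing, and at real energy $f_1(|w|^2)=1/M(E)$.

**Lemma 2.** *Let $R=\sigma vv^*+R'$, where $|\sigma|=1$ and $R'$ is unitary on $\{u,v\}^\perp$. There is a random $\mathcal T\in(0,1]$ such that $\mathbb E|b_v|^s=\mathbb Ef_s(\mathcal T)$. Moreover:*

- *for the CUE, $\mathbb E|b_v|=\pi/4$;*
- *for the COE with $R'$ symmetric, $\mathbb E|b_v|=2/\pi$;*
- *for the COE, if $R'$ has a non-symmetric $2\times2$ direct summand, then $2/\pi<\mathbb E|b_v|<1$.*

*Proof.* Let $\tilde S$ be the compression of $S(1-R'S)^{-1}$ to the span of $u$ and $v$. It is almost surely unitary, and
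$$b_v=\frac{\tilde S_{vu}}{1-\sigma\tilde S_{vv}}.$$
Its law is invariant under $\tilde S\to V^{\mathsf T}\tilde SV$ for $V\in U(2)$. The phase of $\tilde S_{vv}$ is therefore uniform given the moduli. This gives the first claim with $\mathcal T=|\tilde S_{vu}|^2$.

For the CUE the law is also invariant under $\tilde S\to V\tilde S$. So $\tilde S$ is Haar distributed, and $\zeta=\tilde S_{vv}$ is uniform in the unit disc.

For the COE write
$$\tilde S=e^{i\chi}\begin{pmatrix}q_0+iq_3&iq_1+q_2\\iq_1-q_2&q_0-iq_3\end{pmatrix},\qquad q\in\mathbb R^4,\quad|q|=1.$$
Congruence by $SU(2)$ fixes $q_2$ and acts on $(q_0,q_1,q_3)$ by all rotations. Put $\kappa=|q_2|=\frac12|\tilde S_{uv}-\tilde S_{vu}|$. Then in law
$$\mathcal T=\kappa^2+(1-\kappa^2)X^2,\tag{6}$$
where $X$ is uniform on $[0,1]$ and independent of $\kappa$. If $R'$ is symmetric, then $\kappa=0$, and $\zeta$ has density $1/(2\pi\sqrt{1-|\zeta|^2})$.

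It remains to average $\sqrt{1-|\zeta|^2}/|1-\zeta|$. Put $\zeta=1-\varrho e^{i\theta}$, so that $1-|\zeta|^2=\varrho(2\cos\theta-\varrho)$. The CUE and the COE give, respectively,
$$\frac1\pi\int_{-\pi/2}^{\pi/2}\frac\pi2\cos^2\theta\,d\theta=\frac\pi4,\qquad\frac1{2\pi}\int_{-\pi/2}^{\pi/2}2\cos\theta\,d\theta=\frac2\pi .$$

Finally, let $R'$ have a non-symmetric summand on the orbitals $a,a'$. Take the symmetric unitary $S$ that exchanges $u$ with $a$ and $v$ with $a'$, and is a generic phase on the remaining orbitals. For this $S$ the matrix $\tilde S$ equals that summand, so $\kappa>0$. For a generic scalar $S$ we have $\kappa=0$. By continuity, each of the events $\kappa>0$ and $\kappa<1$ has positive probability. Since $f_1$ is strictly increasing, (6) gives the last claim. ∎

Equation (6) is the weak localization effect in exact form: non-reciprocal surroundings can only increase the transmission of a real grain.

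We define $\lambda'(E)$ as $\mathbb E|b_v|$ for a real grain whose handle is open and returns waves by $W$ at energy $E$, while all other orbitals except $u$ reflect totally. The average includes the phase of the handle. The reflection phases do not matter, since a diagonal congruence of $S$ absorbs them. Lemmas 1 and 2 show that $\lambda'$ is continuous and lies in $(2/\pi,1)$. In all three cases, $\lambda$ is the same mean with the state of the handle, if any, averaged over.

On a lattice with loops $R$ is an arbitrary contraction. The next lemma controls it.

**Lemma 3.** *For the CUE, $\mathbb E|b_v|\le\pi/4$ for every contraction $R$ on $u^\perp$. For the COE, $\mathbb E|b_v|\le1/\sqrt2$ for every symmetric contraction.*

*Proof.* Use the singular value decomposition of $R$, in Takagi's form $V\,{\rm diag}\,V^{\mathsf T}$ in the symmetric case. Let the singular values range over the closed unit polydisc. The mean $\mathbb E|b_v|$ is continuous there and subharmonic in each variable. We may therefore assume that $R$ is unitary, and symmetric in the second case.

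For the CUE, $S'=(R+uu^*)S$ is again Haar distributed, and $b(S,R)=R^*b(S',\Pi)$. Conjugation invariance and Lemma 2 give exactly $\pi/4$.

For the COE, write $R=VV^{\mathsf T}$ and extend $V$ by $Vu=u$. Then $b(S,R)=\bar V\,b(S',\Pi)$, where $S'=V^{\mathsf T}SV$ is again in the COE. Let $h$ be the real matrix corresponding to $S'$. Since $S'-1=2i(h-i)^{-1}$, solving (3) gives
$$b(S',\Pi)=\frac{\Pi hu}{h_{uu}-i}.$$
Up to a common phase this is a real vector with a rotation invariant law. Each component has mean modulus $2/\pi$. Hence, for some complex unit vector $\omega$ and a standard real Gaussian vector $g$,
$$\mathbb E|b_v|=\frac2\pi\,\frac{\mathbb E|\omega\cdot g|}{\mathbb E|g_1|}.$$
Now $|\omega\cdot g|^2$ has the law of $cg_1^2+(1-c)g_2^2$ for some $c\in[0,1]$. The mean of its square root is concave and symmetric in $c$, so it is at most its value $\sqrt\pi/2$ at $c=1/2$. As $\mathbb E|g_1|=\sqrt{2/\pi}$, the bound follows. ∎

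We can now prove localization.

*Proof of Theorem 1.* For a set $Y$ of grains, let $\mathcal G^Y$ be $\mathcal G$ with $S_x$ replaced by 0 for $x\in Y$. These grains then absorb. Let $P_x$ project on the grain $x\notin Y$, and put $Y'=Y\cup\{x\}$. The resolvent identity gives
$$\mathcal G^YP_x=(1+\mathcal G^{Y'}W)\,P_x\mathcal G^YP_x,\qquad P_x\mathcal G^YP_x=S_x(1-R_xS_x)^{-1},\tag{7}$$
where $R_x=P_x(W+W\mathcal G^{Y'}W)P_x$. This matrix does not depend on $S_x$, and it is symmetric in case (O).

It is also a strict contraction. Let $S'$ be $S$ with the grains of $Y'$ set to zero, and let $f$ be supported on $x$. Then $R_xf=P_x\psi$, where $\psi=W(f+S'\psi)$. Hence $\|\psi\|^2\le\|W\|^2(\|f\|^2+\|(1-P_x)\psi\|^2)$, which gives $\|R_x\|\le\|W\|$.

If the port $u$ of $x$ leads through an open bond into $Y$, then $R_x=r\,uu^*+R$ with $R$ acting on $u^\perp$.

For the moment, make all but finitely many grains absorbing. Let $a,a'$ be orbitals of different grains. Iterating (7) gives
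$$|\mathcal G(a',a)|\le\sum_\gamma|w|\,|\mathcal G(v_0,a)|\;\prod_{j=1}^{k-1}\Bigl|\frac{w\,b^{(j)}_{v_j}}{1-r\rho^{(j)}}\Bigr|\;|\mathcal G^{Y_k}(a',u_k)| .\tag{8}$$
The sum runs over open self-avoiding paths $\gamma=(x_0,\dots,x_k)$ between the two grains. The path enters $x_j$ at $u_j$ and leaves it at $v_j$, and $Y_j=\{x_0,\dots,x_{j-1}\}$. The amplitudes $\rho^{(j)},b^{(j)}$ are those of (3) for the grain $x_j$, with $Y_j$ absorbing.

Take the $s$-th power of (8), with $s<1$, term by term. Integrate over $S_{x_0},S_{x_1},\dots$ in this order. A factor belonging to a later grain does not involve $S_{x_j}$. The first and last factors are bounded by Lemma 1(b).

For a middle factor we use (5), the bound $|\rho|\le1$, and the monotonicity of circular means. Its conditional mean is at most
$$\bar\lambda F(z),\qquad F(z)=\int_0^{2\pi}\frac{|w|}{|1-|r|e^{i\theta}|}\,\frac{d\theta}{2\pi},$$
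by Lemma 3. As $\eta\to0$, $F(z)\to1/M(E)$. Jensen's inequality now gives
$$\sum_{a'}\mathbb E|\mathcal G(a',a)|^s\le C+C\sum_{k\ge1}c_k\,p^k\,(\bar\lambda F(z))^{s(k-1)}.\tag{9}$$
The finite-volume restriction is removed by strong convergence and Fatou's lemma.

Suppose $p\mu\bar\lambda<M(E)$. For $s$ close to 1, the right side of (9) stays bounded as $\eta\to0$. The sum $\sum_{a'}|G(a',a;E+i\eta)|^2$ increases as $\eta\downarrow0$, and by (2) and (9) its limit is almost surely finite.

The Simon–Wolff criterion [15] says the following. If this limit is finite for almost every $E$ in an open set, and the conditional law of $H(a,a)$ given the other entries has a density, then the spectral measure of $a$ is almost surely pure point in that set. Both conditions hold for every orbital. ∎

On the Bethe lattice, $R$ is diagonal apart from the block of the handle. Integrate over the handle of $x_j$ together with $S_{x_j}$. By Lemma 1(a) and the maximum principle in the diagonal entries, the supremum of $\mathbb E|b_v|$ over those entries tends to $\lambda$ as $\eta\to0$. So (9) holds with $\lambda+o(1)$ in place of $\bar\lambda$. Since $\mu=K$, this proves the first assertion of Theorem 2.

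We turn to delocalization, treating together the Bethe lattice and, in case (U), the graphs of Theorem 3. For a directed bond $e=(x\to y)$, let $\mathcal C_e$ be the open cluster of $y$ after all bonds at $x$ have been closed. Let $u$ be the port of $y$ facing $x$. Let $\rho_e(z)$ be the reflection amplitude (3) of the cluster at $u$, and put
$$\tau_e=1-|\rho_e|^2.$$
By (4), $\tau_e>0$ almost surely when $\eta>0$. By (2), the Green function $\Gamma_e$ of the cluster at $u$ satisfies
$$\Gamma_e=-\frac{1-\rho_e}{(z+i)-(z-i)\rho_e},\qquad{\rm Im}\,\Gamma_e=\frac{\tau_e+\eta|1-\rho_e|^2}{|(z+i)-(z-i)\rho_e|^2}.\tag{10}$$

We compare $\mathcal C_e$ with a *glued tree*. Grow a branching process from $y$ for $m$ generations, keeping each of the $K$ forward bonds with probability $p$. At each vertex of generation $m$, attach an independent copy of the cluster of the directed bond leading to it. Let $\Delta_m$ be the largest total variation distance, over $e$, between the laws of $\mathcal C_e$ and its glued tree. On the Bethe lattice $\Delta_m=0$.

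**Lemma 4.** *On a graph as in Theorem 3, with $pK\le2$,*
$$\Delta_m\le3\cdot2^mL,\qquad L=\sum_{\ell\ge3}\ell\,(p\|A\|)^{\ell-1}.$$

*Proof.* At most $\|A\|^{\ell-1}$ cycles of length $\ell$ contain a given bond. First let $m=1$. Explore the true cluster from the open children of $y$ in turn, using the independent copies on the bonds not yet examined. The result is the glued tree, unless one copy contains $x$ or two copies share a vertex.

In the first event there is a cycle through $e$ whose other bonds are open. This has probability at most $L$. In the second there is a cycle through $y$, made of open paths in the two copies, with a marked meeting point. This has probability at most $\frac12(K+1)pL\le2L$.

Now apply this step at every vertex of the first $m$ generations. Their expected number is less than $2^m$. ∎

In the glued tree, an open child $j$ returns the amplitude $\sigma_j=r+w^2\rho_j/(1-r\rho_j)$ to its parent. Since $W$ is a contraction, $1-|\sigma_j|^2\ge|w/(1-r\rho_j)|^2\tau_j$. Hence (4) gives
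$$\tau\ge\sum_{j\ {\rm open}}\Bigl|\frac{b_jw}{1-r\rho_j}\Bigr|^2\tau_j,\tag{11}$$
with equality at real energy. Iterating, we obtain
$$\tau_e\ge\sum_{y'}\alpha_{y'}^2\,\tau_{y'}.\tag{12}$$
Here $y'$ runs over generation $m$, and $\alpha_{y'}$ is the product of the factors $|b\,w/(1-r\rho)|$ along the path to $y'$.

Call the tree *closed* if $z=E$ is real and the $\rho_{y'}$ are replaced by independent uniform phases. Let $\mathcal N$ be the number of $y'$ with $\alpha_{y'}>1$ in the closed tree.

**Lemma 5.** *If $pK\lambda>M(E)$, then $\mathbb E\mathcal N\ge3$ for some $m$.*

*Proof.* In the closed tree every $R$ is unitary. By (5), each $\rho$ is uniform on the circle and independent of the later factors along a given path. The law of $|b_v|$ does not depend on the diagonal entries of $R$. Hence along an open path $\alpha_{y'}$ is a product of $m$ i.i.d. variables $Z$. By Lemma 2,
$$\Lambda(s):=\mathbb EZ^s=\mathbb Ef_s(\mathcal T)\,f_s(|w|^2),\qquad\Lambda(s)=\Lambda(2-s),\qquad\Lambda(1)=\frac{\lambda}{M(E)}<1.$$
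Thus $\Lambda'(1)=0$. Under the law tilted by $Z/\Lambda(1)$, the variable $\log Z$ is centred and has finite variance. The variance is nonzero because $\Lambda(1)\ne1$.

By the central limit theorem, $\log\alpha_{y'}$ lies in $(0,\sqrt m)$ with tilted probability at least $c>0$ for large $m$. Undoing the tilt gives
$$\mathbb E\mathcal N\ge c\,e^{-\sqrt m}\,(pK\Lambda(1))^m,$$
which tends to infinity. ∎

**Lemma 6.** *Suppose that $\mathbb E\mathcal N\ge2$, $\mathbb E\mathcal N^2\le C_0$ and $\Delta_m<1/(4C_0)$. Then for some $e$, $\tau_e(E+i\eta)$ does not tend to zero in probability as $\eta\to0$.*

*Proof.* Suppose that all the $\tau_e$ do. Put $\delta=1/(2C_0)$. For each $\eta$ choose $\vartheta_e>0$ with
$$\mathbb P(\tau_e>\vartheta_e)\le\delta\le\mathbb P(\tau_e\ge\vartheta_e).$$
There are finitely many classes of directed bonds. Let $\vartheta$ be the smallest $\vartheta_e$.

Mark each $y'$ with probability exactly $\delta$, in such a way that a marked vertex has $\tau_{y'}\ge\vartheta$. The rule may use only $\tau_{y'}$ and an independent auxiliary variable. By (5), the phases of the $\rho_{y'}$ are uniform and independent of the moduli and of the marks.

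As $\eta\to0$ the moduli tend to 1. By Lemma 1(a), the amplitudes $\alpha_{y'}$ and the marks then converge jointly in law to those of the closed tree with independent marks.

If some marked vertex has $\alpha_{y'}>1$, then $\tau_e>\vartheta$ by (12). Bonferroni's inequality therefore gives, for every $e$,
$$\liminf_{\eta\to0}\mathbb P(\tau_e>\vartheta)\ge\delta\,\mathbb E\mathcal N-\delta^2\,\mathbb E\mathcal N^2-\Delta_m>\delta .$$
This contradicts $\mathbb P(\tau_e>\vartheta)\le\delta$ for a bond that attains the minimum. ∎

The function $\rho_e(z)$ is bounded and holomorphic. By Fatou's and Fubini's theorems, $\rho_e(E+i0)$ exists almost surely for almost every $E$. At such energies the conclusion of Lemma 6 means that $\mathbb P(\tau_e(E+i0)>0)>0$.

*Proof of Theorem 3.* The lower bounds on $p_q$ follow from Theorem 1 and $\mu\le K$. The edge isoperimetric constant $\iota$ is at least $K+1-\|A\|$, and $p_c\le1/(1+\iota)$ [16]. This gives the bound on $p_c$.

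Fix a value of $pK$ with $4/\pi<pK<\min(2,\,4/\pi+\delta_0)$. In case (U), the law of $Z$ depends only on $E$, and it does so continuously. By Lemma 5 there are an $m$ and an interval $I$ around 0, both independent of the graph, such that $\mathbb E\mathcal N\ge2$ on $I$. The second moment of the size of generation $m$ gives a bound $C_0$ that is also independent of the graph.

For small $\varepsilon$, Lemma 4 gives $\Delta_m<1/(4C_0)$. By Lemma 6 and (10), there is a bond $e$ such that, with positive probability, ${\rm Im}\,\Gamma_e(E+i0)>0$ on a set of energies of positive measure. The cluster $\mathcal C_e$ then has absolutely continuous spectrum. Closing the bonds at $x$ is a finite rank perturbation, so by the Kato–Rosenblum theorem $H$ has absolutely continuous spectrum too. ∎

*End of the proof of Theorem 2.* Let $\mathcal O=\{E:pK\lambda>M(E)\}$. Lemmas 5 and 6 show that $Q=\mathbb P(\tau_e(E+i0)=0)$ is less than 1 for almost every $E\in\mathcal O$.

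In (11), $b_j\ne0$ almost surely. Indeed its numerator is a real-analytic function of $S$ that does not vanish when $S$ exchanges $u$ and the port $j$ and is a generic phase on the other orbitals. So $\tau=0$ exactly when $\tau_j=0$ for all open children, and $Q=(1-p+pQ)^K$. Hence $Q$ is the extinction probability. Finite clusters have $\tau=0$, so ${\rm Im}\,\Gamma_e(E+i0)>0$ almost surely when $\mathcal C_e$ is infinite.

Let $a$ be an orbital of a grain $x$ in an infinite cluster. At $E+i0$ the Schur complement formula gives
$${\rm Im}\,G(a,a)=\sum_j|G(v_j,a)|^2\,{\rm Im}\,\Gamma_j,$$
where the $v_j$ are the ports of $x$ with open bonds to its neighbours. Since $h_x$ has a density, the entries $G(v_j,a)$ are almost surely finite and nonzero. Thus ${\rm Im}\,G(a,a;E+i0)>0$ for almost every $E\in\mathcal O$.

Write $G(a,a)=1/(t-\Sigma)$ with $t=H(a,a)$, so that $\Sigma$ does not depend on $t$. Let $\mathcal E$ be the set of energies in $\mathcal O$ at which $\Sigma$ fails to have a finite non-real boundary value. This set is Lebesgue null and independent of $t$, and it carries the singular part of the spectral measure $m_t$ of $a$ in $\mathcal O$. Spectral averaging [15] gives $\int m_t(\mathcal E)\,dt=|\mathcal E|=0$. This proves the second assertion.

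In cases (O) and (U), $M$ has minimum $M(0)=1$, so $p_q=1/(K\lambda)$.

In case (F), $\lambda\le1-(1-p)(1-2/\pi)$ at all energies. Hence $pK\lambda<1$ up to some $p>1/K$, and $p_q^{\rm F}>p_c$. At $p=\pi/(2K)$ and $E=0$ we have $pK\lambda>1$, because $\lambda'(0)>2/\pi$. This persists for slightly smaller $p$ and for $E$ near 0. Hence $p_q^{\rm F}<p_q^{\rm O}$. ∎

The same estimates determine the critical exponent on the Bethe lattice. In the localized region, define the localization length $\xi$ by
$$-\frac1\xi=\inf_{0<s<1}\ \limsup_{m\to\infty}\ \frac1m\log\ \limsup_{\eta\to0}\ \sum_{a,a'}\mathbb E|G(a',a)|^s .$$
Here $a$ runs over one grain, and $a'$ runs over the grains at distance at least $m$ from it. Since $D$ and $D^{-1}$ are local, (2) allows us to replace $G$ by $\mathcal G$. Letting $s\uparrow1$ in the bound (9), restricted to $k\ge m$, gives $-1/\xi\le\log(pK\lambda/M)$.

For the converse, (9) also holds on the one-sided tree. So ${\rm Im}\,\Gamma_e=\eta\sum|G|^2\to0$ in probability, and $\tau_e\to0$ by (10). The $\alpha_{y'}$ therefore converge in law to those of the closed tree.

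The entry of $\mathcal G$ from $u$ to the last exit port of the path to $y'$ has modulus at least $\frac12(1-|r|)\alpha_{y'}$. Moreover $\Lambda(s)\ge\Lambda(1)$, by convexity and symmetry. Fatou's lemma gives the opposite inequality, and so
$$\frac1\xi=\log\frac{M(E)}{pK\lambda}.$$
In cases (O) and (U), $\xi$ thus diverges with exponent $\nu=1$ as $p$ increases to the transition. The exponent is the same at the mobility edge of the undiluted lattice, which is an ordinary Anderson transition.

In conclusion, breaking time reversal symmetry strictly lowers the quantum percolation threshold of a lattice of chaotic grains. We have shown this on the Bethe lattice for any Peierls phases that break the symmetry, and on transitive lattices of small spectral radius when the symmetry is fully broken. On the Bethe lattice the two pure classes have thresholds in the ratio $\pi^2/8$, and they share the exponent $\nu$ of the Anderson transition. In the unitary class, no lattice has a lower threshold than the Bethe lattice of the same maximal degree.

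These results do not settle the original problem on the cubic lattice. They concern random-matrix grains rather than a single orbital per site. On $\mathbb Z^3$ we have only the lower bounds of Table I, and their separation from $p_c$ relies on the numerical value of $p_c$. Ordering the two thresholds there would need a delocalization proof for an amenable lattice, where Lemma 4 fails.

&nbsp;

[1] Y. Meir, A. Aharony and A. B. Harris: Phys. Rev. Lett. **56** (1986) 976.

[2] A. Kaneko and T. Ohtsuki: *Three-Dimensional Quantum Percolation Studied by Level Statistics*, J. Phys. Soc. Jpn. **68** (1999) 1488.

[3] C. Bordenave: Ann. Henri Poincaré **16** (2015) 2465.

[4] S. Becker and I. Oltman: *Quantum percolation conjecture on regular trees*, arXiv:2609.38017.

[5] OpenAI: *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026).

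[6] R. Abou-Chacra, P. W. Anderson and D. J. Thouless: J. Phys. C **6** (1973) 1734.

[7] B. Shapiro: Phys. Rev. Lett. **50** (1983) 747; K. B. Efetov: Sov. Phys. JETP **61** (1985) 606; M. R. Zirnbauer: Phys. Rev. B **34** (1986) 6394; J. T. Chalker and S. Siak: J. Phys.: Condens. Matter **2** (1990) 2671.

[8] *Anderson delocalization as resonance width condensation*, arXiv:2612.47531.

[9] M. Aizenman and S. Molchanov: Commun. Math. Phys. **157** (1993) 245.

[10] For unitary networks, see E. Hamza and A. Joye: arXiv:1212.6078; A. Joye, A. Schaefer and S. Warzel: arXiv:2602.12760.

[11] M. Aizenman and S. Warzel: J. Eur. Math. Soc. **15** (2013) 1167.

[12] P. W. Brouwer: Phys. Rev. B **51** (1995) 16878. The COE and CUE laws of $\mathcal T$ in Lemma 2 are the known one-channel distributions; see C. W. J. Beenakker: Rev. Mod. Phys. **69** (1997) 731.

[13] Z. Dvořák and B. Mohar: J. Combin. Theory B **100** (2010) 729.

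[14] A. Pönitz and P. Tittmann: Electron. J. Combin. **7** (2000) R21.

[15] B. Simon and T. Wolff: Commun. Pure Appl. Math. **39** (1986) 75.

[16] I. Benjamini and O. Schramm: Electron. Commun. Probab. **1** (1996) 71; R. Lyons and Y. Peres: *Probability on Trees and Networks* (Cambridge Univ. Press, 2016), Ch. 6.
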